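\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amscd,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\bsc}{\mathrm{bsc}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\DD}{\mathbb D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{$B(G)$ for global fields: beyond the basic elements}
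\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $F$ be a global field. In \cite{K} Kottwitz enlarged the Galois cohomology set of a linear algebraic $F$-group $G$ to a pointed set $B(F,G)$. His main result \cite[Prop.~15.1]{K} assumes that $G$ is connected and reductive, and it concerns only the basic elements. It says that the square
\begin{equation}\label{eq.K}
\begin{CD}
B(F,G)_{\bsc} @>>> \prod_{u\mid\infty}B(F_u,G)_{\bsc}\\
@V{\kappa_G}VV @VVV\\
A(F,G) @>>> \prod_{u\mid\infty}A(F_u,G)
\end{CD}
\end{equation}
is cartesian.

Our purpose is to describe all of $B(F,G)$. Over number fields we do so with no hypothesis on $G$. Over function fields we do so when the unipotent radical of $G$ is defined and split over $F$, and in particular for all reductive groups. For the remaining groups we find the image of the Newton map, but we do not compute its fibers, which are ordinary Galois cohomology sets.

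The model is the $p$-adic theory \cite{IsoI,IsoII}, in which every element for a quasi-split group is basic in some Levi subgroup. Globally one meets twisted Levi subgroups, as Dillery and Schwein \cite{DS} do for the local rigid gerb, and these need not have any conjugate defined over $F$. What always exists is a Galois gerb, in the sense of Langlands and Rapoport \cite{LR}, inside $G(\bar F)\rtimes\Gamma$. So we first extend Kottwitz's theory to gerbs that may have no splitting. The use of maximal tori in doing this is borrowed from \cite{K,LR} and from the work of Douai \cite{Dou} and Borovoi \cite{Bor} on nonabelian $H^2$.

As far as I know, the non-basic elements have not been classified before over number fields. Kang \cite{Kang} has recently extended \eqref{eq.K} to other Galois gerbs and determined which central homomorphisms are Newton points, but the classes he considers are all basic. Over function fields Hamacher and Kim \cite{HK} study a set of $\sigma$-conjugacy classes, which Iakovenko \cite{Ia} identifies with $B(F,G)$. They reduce to quasi-split groups and prove that every class then comes from a maximal torus. They also state \cite[Theorem 1.3(1)]{HK} that a class is determined by its Newton point and its image under $\kappa_G$. That statement fails already for $\SL_2$ (Example \ref{ex.SL2}), and Corollary \ref{cor.image} gives the actual fibers.

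\subsection{The groups $A(F,\Lambda)$ and $P(F,\Lambda)$}
Let $F$ be local or global, with separable closure $\bar F$ and Galois group $\Gamma$. For a finite Galois extension $K/F$, let $X(K)$ be $\mathbb Z$ in the local case. In the global case let it be the group $\mathbb Z[V_K]_0$ of integral combinations of places of $K$ with coefficient sum $0$. The protorus with character group $X(K)$ is $\DD_{K/F}$, and $\DD=\varprojlim\DD_{K/F}$. For a finitely generated discrete $\Gamma$-module $\Lambda$ put
\[
A(F,\Lambda)=(\Lambda\otimes X(K))_{\Gal(K/F)},\qquad P(F,\Lambda)=(\Lambda\otimes X^*(\DD))^\Gamma .
\]
The first group is independent of $K$ once $\Gal(\bar F/K)$ acts trivially on $\Lambda$, and the norm gives a map $N:A(F,\Lambda)\to P(F,\Lambda)$ \cite[\S11.4]{K}. For connected reductive $G$, with algebraic fundamental group $\Lambda_G$, one has $A(F,G)=A(F,\Lambda_G)$.

\subsection{Discussion of $B(F,G)$ for linear algebraic groups}
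\subsubsection{}
If $G'\to G$ is surjective with smooth connected kernel, then $B(F,G')\to B(F,G)$ is surjective (Proposition \ref{prop.lift}). In \cite[Prop.~10.4]{K} the kernel is a central torus; see also \cite[\S2]{HK} for function fields. If the kernel is split unipotent, the map is bijective (Proposition \ref{prop.unip}). This brings us to groups whose identity component $G^0$ is reductive.

\subsubsection{}
Let $G$ be such a group over a global field. Choose a maximal $F$-torus $T$ and put $W=N_G(T)(\bar F)/T(\bar F)$. Consider the open subgroups $\Delta$ of $W\rtimes\Gamma$ that map onto $\Gamma$ and meet $W$ in the Weyl group of a Levi subgroup $M\supset T$ of $G^0_{\bar F}$. Each $\Delta$ gives a gerb $\cM$, an action of $\Gamma$ on $\Lambda_M$, and a torsor $A(F,\cM)$ under $A(F,\Lambda_M)$ with a map $N$ to $P(F,\Lambda_M)$. Let $A(F,\cM)^+$ consist of those $a$ for which $N(a)$ is a central homomorphism $\DD\to M$ whose centralizer in $G^0$ is $M$. Our main result (Theorem \ref{thm.main}) is a canonical bijection
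\begin{equation}\label{eq.main}
B(F,G)\simeq\coprod_{\cM}\,W(\cM)\Big\backslash\Bigl(A(F,\cM)^+\times_{\prod_{u\mid\infty}A(F_u,\cM)}\prod_{u\mid\infty}B(F_u,\cM)_{\bsc}\Bigr).
\end{equation}
There is one term for each $W$-conjugacy class of subgroups $\Delta$, and $W(\cM)$ is the finite group $N_W(\Delta)/(\Delta\cap W)$. The archimedean sets are computed in Proposition \ref{prop.local}. If $F$ has no real place, the fiber product is just $A(F,\cM)^+$. For connected $G$ the term with $M=G$ is \eqref{eq.K}.

\subsubsection{}
For an arbitrary linear algebraic group over a function field, Proposition \ref{prop.charp} describes the image of the Newton map by an equation in $H^2$ of a commutative group.

\subsection{Discussion of $B(F,G)$ for connected reductive groups}
Here $F$ is global.

\subsubsection{}
For connected $G$ the torsors in \eqref{eq.main} can be written in terms of the root datum and the inner class (Proposition \ref{prop.explicit}). This yields the image of the map $b\mapsto(\nu_b,\kappa_G(b))$, where $\nu_b$ is the Newton point. Besides the known compatibility between the two invariants there is exactly one obstruction, and it lies in $H^2(F,S_\nu)$ for an explicit torus $S_\nu$. When there are no real places, the nonempty fibers are torsors under a quotient of $H^1(F,S_\nu)$ (Corollary \ref{cor.image}).

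\subsubsection{}
The sequence of pointed sets
\begin{equation}\label{eq.exact}
B(F,G)\to\bigoplus_uB(F_u,G)\to(\Lambda_G)_\Gamma\to0
\end{equation}
is exact (Corollary \ref{cor.exact}). For basic elements this is \cite[Prop.~15.6]{K}. In fact one can prescribe both $\kappa_G(b)$ and all localizations of $b$, as long as they are compatible. There is then exactly one solution if the local elements are all basic, and there are infinitely many otherwise (Theorem \ref{thm.loc}).

\subsubsection{}
Every element of $B(F,G)$ comes from a maximal $F$-torus if and only if $G$ is quasi-split (Proposition \ref{prop.tori}).

\subsection{Comments on notation}
Linear algebraic groups are smooth, and kernels are scheme-theoretic. For connected reductive $G$ we write $C(G)$ for the largest central torus, and $T_{\ssc}$, $T_{\ad}$ for the maximal tori of $G_{\ssc}$, $G_{\ad}$ corresponding to a maximal torus $T$. Thus $\Lambda_G=X_*(T)/X_*(T_{\ssc})$. For each place $u$ of a global field we fix an embedding $\bar F\to\bar F_u$, with decomposition group $\Gamma_u$. A subscript $u$ denotes the localization of a global object, while a superscript $u$ marks a local object that is given in advance. Torsors are nonempty, and actions of abelian groups on them are written additively. Until section \ref{sec.local} the field $F$ may be local or global.

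\section{The set $B(F,\cG)$}

\subsection{Goal of this section}
We define $B(F,\cG)$ for a Galois gerb $\cG$, list the results of \cite{K} that will be used, and treat gerbs bound by tori.

\subsection{Review of Galois gerbs}
Let $G$ be a linear algebraic group over $\bar F$. A \emph{gerb bound by $G$} is a topological group $\cG$ in an exact sequence
\[
1\to G(\bar F)\to\cG\to\Gamma\to1
\]
with the following two properties.
\begin{itemize}
\item Conjugation by an element above $\sigma\in\Gamma$ is induced by a $\sigma$-semilinear automorphism of $G$.
\item For some finite $K/F$ and some $K$-form of $G$, the preimage of $\Gal(\bar F/K)$ is open and is isomorphic, as a topological extension, to $G(\bar F)\rtimes\Gal(\bar F/K)$, with $G(\bar F)$ discrete.
\end{itemize}
We call $G$ the band, and we call $\cG$ connected, reductive or toral when $G$ is connected, reductive or a torus. A morphism is a continuous homomorphism over $\Gamma$ that is algebraic on bands. A \emph{splitting} is a continuous homomorphic section of $\cG\to\Gamma$. An $F$-group $G$ gives the gerb $G(\bar F)\rtimes\Gamma$. A commutative band inherits an $F$-structure, and the gerb then has a class in $H^2(F,G)$.

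If $H\subset G$ is a smooth subgroup, then an open subgroup of $\cG$ that maps onto $\Gamma$ and meets $G(\bar F)$ in $H(\bar F)$ is a gerb bound by $H$. Our subgerbs will mostly be stabilizers of objects, such as Borel pairs, whose $G(\bar F)$-conjugacy class is preserved by $\cG$. Such a stabilizer is open because the object is defined over a finite extension. If $H$ is smooth and normalized by $\cG$, then $\cG/H:=\cG/H(\bar F)$ is a gerb bound by $G/H$.

For global $F$, pulling back to $\Gamma_u$ and pushing out to $G(\bar F_u)$ gives a gerb $\cG_u$ over $F_u$.

\subsection{Definition of $B(F,\cG)$}
Kottwitz's extension of $\Gal(K/F)$ by $\DD_{K/F}(K)$ has the canonical class $\alpha(K/F)$. Pull it back to $\Gamma$ and push it out to $\bigcup_L\DD_{K/F}(L)$, with $L/K$ finite. The result $\cE_K$ is a gerb, except that its band is a protorus. Let $K$ run through a cofinal tower, and fix transition maps $\cE_L\to\cE_K$ as in \cite[\S8]{K}. By a morphism $\varphi:\cE\to\cG$ we mean a morphism $\cE_K\to\cG$ for some $K$, identified with its compositions with the transition maps. Put
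\[
B(F,\cG)=\{\text{morphisms }\cE\to\cG\}/\text{conjugation by }G(\bar F).
\]
A morphism to $G(\bar F)\rtimes\Gamma$ is an algebraic $1$-cocycle, so for this gerb we recover $B(F,G)$.

Localization in \cite[\S7]{K} is composition with a homomorphism from the local extension to the localized global one. By \cite[Lemma 7.1]{K} this homomorphism is unique, and compatible with the transition maps, up to conjugation by the band. It therefore gives maps $B(F,\cG)\to B(F_u,\cG):=B(F_u,\cG_u)$ for every gerb $\cG$.

\subsection{The Newton map and twisting}
The restriction of $\varphi$ to the band is its \emph{Newton homomorphism} $\nu_\varphi:\DD\to G$. Its image is a torus, and its conjugacy class is the \emph{Newton point}. The group $\cG$ acts on $\Hom_{\bar F}(\DD,G)$, by conjugation on $G$ and through $\Gamma$ on $\DD$, and $\varphi(\cE)$ fixes $\nu_\varphi$. Conjugation by $\varphi(\cE)$ defines an $F$-form $J_\varphi$ of the centralizer of $\nu_\varphi$. The morphisms with Newton homomorphism $\nu_\varphi$ are the products $x\varphi$ with $x\in Z^1(F,J_\varphi)$. So the fiber of the Newton map through $\varphi$ is $H^1(F,J_\varphi)$.

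Let $G$ be connected. We call $\varphi$ \emph{basic} if $\nu_\varphi$ is central. In that case $J_\varphi$ is an $F$-form of $G$, and $x\mapsto x\varphi$, for algebraic $1$-cocycles $x$, is a bijection
\begin{equation}\label{eq.twist}
B(F,J_\varphi)\simeq B(F,\cG).
\end{equation}
It preserves basic elements and commutes with localization.

\begin{lemma}\label{lem.basic}
Let $F$ be global, let $\cG$ be connected, and let $b\in B(F,\cG)$. Then $b_u$ has trivial Newton point for almost all $u$, and $b$ is basic if and only if every $b_u$ is basic.
\end{lemma}
\begin{proof}
This is proved like \cite[Lemma 10.3]{K}. Represent $b$ by $\varphi:\cE_K\to\cG$, and write $\nu_\varphi$ as a finite sum $\sum_v\nu_v\otimes v$ in $X_*(T)\otimes\mathbb Z[V_K]_0$ for a suitable torus $T\subset G$. The Newton homomorphism of $\varphi_u$ is $\nu_v$ for the chosen place $v$ above $u$. Since $\varphi(\cE)$ fixes $\nu_\varphi$, it permutes transitively the $\nu_v$ with $v\mid u$. Both assertions follow.
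\end{proof}

\subsection{Review of results of Kottwitz}
We use the following facts, in which $G$ is a connected reductive $F$-group.
\begin{itemize}
\item[(K1)] There is a functorial map $\kappa_G:B(F,G)\to A(F,G)$ commuting with localization. It is an isomorphism for tori, and $N\kappa_G(b)$ is the image of the Newton point in $P(F,\Lambda_G)$ \cite[\S11]{K}.
\item[(K2)] If $F$ is nonarchimedean local, $\kappa_G:B(F,G)_{\bsc}\to A(F,G)$ is bijective \cite[Prop.~13.1]{K}.
\item[(K3)] If $F=\mathbb R$ and $T$ is a fundamental maximal torus, with absolute Weyl group $W$, then $B(\mathbb R,G)_{\bsc}$ is the quotient by $W^\Gamma$ of the set of elements of $B(\mathbb R,T)$ whose Newton point is central in $G$ \cite[Lemma 13.2]{K}.
\item[(K4)] If $F$ is global, the square \eqref{eq.K} is cartesian.
\end{itemize}
The functor $A(F,\cdot)$ is right exact, and $P(F,\cdot)$ is left exact. For global $F$ the map $N$ commutes with localization, and the definition of $X(K)$ gives an exact sequence
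\begin{equation}\label{eq.Aexact}
A(F,\Lambda)\to\bigoplus_uA(F_u,\Lambda)=\bigoplus_u\Lambda_{\Gamma_u}\to\Lambda_\Gamma\to0 .
\end{equation}
In particular $A(F,\Lambda)$ maps onto $\bigoplus_{u\ne u_0}A(F_u,\Lambda)$ for every place $u_0$.

\subsection{Toral gerbs}
An $F$-homomorphism $\nu$ from $\DD$ to a commutative linear algebraic group $T$ factors through some $\DD_{K/F}$. The image of $\alpha(K/F)$ in $H^2(F,T)$ does not depend on $K$, and we denote it by $\nu(\alpha)$.

\begin{lemma}\label{lem.toral}
Let $\cT$ be a gerb bound by a torus $T$, with class $\tau\in H^2(F,T)$.
\begin{enumerate}
\item An element $\nu\in\Hom_F(\DD,T)$ is the Newton homomorphism of a morphism $\cE\to\cT$ if and only if $\nu(\alpha)=\tau$.
\item The following sequence is exact:
\[
0\to H^1(F,T)\to A(F,T)\xrightarrow{N}\Hom_F(\DD,T)\to H^2(F,T)\to0 .
\]
\item $B(F,\cT)$ is a torsor under $B(F,T)=A(F,T)$.
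\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is the usual criterion for extending a map of kernels to a map of group extensions. Together with (K1) it gives (2), apart from surjectivity on the right. That follows from the Tate--Nakayama isomorphism \cite{T}
\[
\hat H^0(\Gal(K/F),X_*(T)\otimes X(K))\simeq H^2(\Gal(K/F),T(K))
\]
for large $K$, which is cup product with $\alpha(K/F)$. By (1) and (2) the set $B(F,\cT)$ is nonempty, so (3) follows from \eqref{eq.twist}.
\end{proof}

\section{A lifting theorem}

\subsection{Toral subgerbs}

\begin{lemma}\label{lem.unipsplit}
A gerb bound by a connected unipotent group $U$ has a splitting.
\end{lemma}
\begin{proof}
By induction on the derived length we may assume that $U$ is commutative. In characteristic $0$ the group $U(\bar F)$ is a $\mathbb Q$-vector space. In characteristic $p$ it is killed by a power of $p$, and $\Gamma$ has $p$-cohomological dimension at most $1$ \cite[II.2.2]{Se}. In both cases $H^2(F,U)=0$.
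\end{proof}

\begin{lemma}\label{lem.subtorus}
Let $\cG$ be a connected gerb and $T$ a maximal torus of $G$. Then $\cG$ has a subgerb bound by $T$. In particular $B(F,\cG)$ is nonempty.
\end{lemma}
\begin{proof}
Maximal tori are conjugate under $G(\bar F)$ \cite[Prop.~A.2.10]{CGP}. The group $N_G(T)(\bar F)/Z_G(T)(\bar F)$ is the Weyl group of the reductive quotient of $G$ over an algebraic closure. So it acts simply transitively on the Weyl chambers in $X_*(T)_{\mathbb R}$. The stabilizer of $T$ and one chamber is therefore a subgerb $\mathcal C$ bound by $Z_G(T)$. Since $Z_G(T)/T$ is connected and unipotent, $\mathcal C/T$ has a splitting. Its preimage in $\mathcal C$ is the required subgerb. The last assertion follows from Lemma \ref{lem.toral}.
\end{proof}

\subsection{Surjections with connected kernel}

\begin{proposition}\label{prop.lift}
Let $f:\cG'\to\cG$ be a morphism of gerbs such that $G'\to G$ is surjective with smooth connected kernel. Then $B(F,\cG')\to B(F,\cG)$ is surjective.
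\end{proposition}
\begin{proof}
Given $\varphi:\cE\to\cG$, let $S$ be the image of $\nu_\varphi$. Then $\varphi$ factors through the toral subgerb $\cS=S(\bar F)\varphi(\cE)$. The gerb $f^{-1}(\cS)$ is connected, so it has a subgerb $\cT$ bound by a maximal torus $T$ of $f^{-1}(S)$. The map $T\to S$ is surjective, and its kernel is a maximal torus of $\ker(G'\to G)$ \cite[Cor.~A.2.7]{CGP}. Hence $X_*(T)\to X_*(S)$ is surjective, and so is $A(F,T)\to A(F,S)$. The equivariant map of torsors $B(F,\cT)\to B(F,\cS)$ is then surjective too.
\end{proof}

\begin{proposition}\label{prop.unip}
Let $U\subset G$ be a connected unipotent group that is split over $\bar F$ and normalized by $\cG$. Then $B(F,\cG)\to B(F,\cG/U)$ is bijective.
\end{proposition}
\begin{proof}
Only injectivity remains. Suppose that $\varphi_1,\varphi_2$ induce the same morphism to $\cG/U$, and let $S\subset G/U$ be the image of its Newton homomorphism. The tori $\nu_{\varphi_i}(\DD)$ map isomorphically onto $S$ and are maximal in its preimage. They are therefore conjugate under $U(\bar F)$, and we may assume that $\nu_{\varphi_1}=\nu_{\varphi_2}=\nu$. Then $\varphi_2=x\varphi_1$, where $x$ is a $1$-cocycle of $\Gamma$ in the $F$-form $U'$ of $Z_U(\nu)$ defined by $\varphi_1$.

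It suffices to show that $U'$ is $F$-split, since then $H^1(F,U')$ is trivial. Write $Z_U(\nu)=Z_U(\lambda)$ for a generic cocharacter $\lambda$ of $\nu(\DD)$. As a variety this group is a direct factor of $U$ \cite[Prop.~2.1.12]{CGP}. It is thus dominated by an affine space, and so it is split over $\bar F$ \cite[Cor.~B.3.9]{CGP}. Splitness descends through separable extensions \cite[Theorem B.3.4]{CGP}.
\end{proof}

\section{The natural transformation $\kappa$ for gerbs}

\subsection{Notation}
In this section and the next three, $\cG$ is a connected reductive gerb. Inner automorphisms act trivially on $\Lambda_G$ and on $C(G)$, so the first is a $\Gamma$-module and the second is an $F$-torus. For $b\in B(F,\cG)$ we write $\bar\nu_b$ for the image of its Newton point in $P(F,\Lambda_G)$.

\subsection{The difference of two elements}

\begin{proposition}\label{prop.delta}
There are maps $\delta:B(F,\cG)\times B(F,\cG)\to A(F,\Lambda_G)$, functorial in $\cG$ and commuting with localization, such that
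\begin{enumerate}
\item $\delta(b,b')+\delta(b',b'')=\delta(b,b'')$,
\item $N\delta(b,b')=\bar\nu_b-\bar\nu_{b'}$,
\item $\delta(x\varphi,\varphi)=\kappa_{J_\varphi}(x)$ whenever $\varphi$ is basic and $x\in B(F,J_\varphi)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We adapt the method of $z$-extensions. Call $\cG'\to\cG$ a \emph{cover} if $G'\to G$ is surjective, its kernel $Z$ is a torus, and $G'_{\der}$ is simply connected. Covers exist: if $\cT\subset\cG$ is bound by a maximal torus $T$, then the multiplication map $G_{\ssc}(\bar F)\rtimes\cT\to\cG$ is a cover with kernel $T_{\ssc}$.

Given a cover, lift $b,b'$ to $B(F,\cG')$ by Proposition \ref{prop.lift}. The quotient $\cG'/G'_{\der}$ is toral, with cocharacter group $\Lambda_{G'}$. The images of the two lifts in $B(F,\cG'/G'_{\der})$ thus have a difference in $A(F,\Lambda_{G'})$. Let $\delta(b,b')$ be its image in $A(F,\Lambda_G)$. Two lifts of one class differ, after conjugation, by an algebraic $1$-cocycle in the central torus $Z$. Since $X_*(Z)$ maps to $0$ in $\Lambda_G$, the choice of lifts does not matter.

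Now let $f:\cG_1\to\cG_2$ be a morphism, and let $\cG_i'$ be a cover of $\cG_i$. Then $\cG_1'\times_{\cG_2}\cG_2'$ is a cover of $\cG_1$, with kernel $Z_1\times Z_2$, and it maps to both $\cG_i'$. Lifting $b,b'$ to it shows that $f\delta(b,b')=\delta(fb,fb')$. Taking $f$ to be the identity shows that $\delta$ is independent of the cover.

Properties (1) and (2), and compatibility with localization, hold for toral gerbs by (K1), and hence in general. For (3), lift $\varphi$ to a morphism $\varphi'$ into a cover. It is again basic. Lift $x$ to $x'\in B(F,J_{\varphi'})$. Then $x'\varphi'$ lifts $x\varphi$, and by functoriality of $\kappa$ both sides of (3) equal the image of $\kappa_{J_{\varphi'}}(x')$.
\end{proof}

\subsection{The torsor $A(F,\cG)$}
Since $B(F,\cG)$ is nonempty, property (1) gives a torsor $A(F,\cG)$ under $A(F,\Lambda_G)$ and a map
\[
\kappa:B(F,\cG)\to A(F,\cG),\qquad\kappa(b)-\kappa(b')=\delta(b,b').
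\]
This pair is unique up to unique isomorphism. It is functorial in $\cG$, and it has localization maps. By (2) the rule $N(\lambda+\kappa(b))=N\lambda+\bar\nu_b$ defines a map $N:A(F,\cG)\to P(F,\Lambda_G)$. If $\cG$ comes from an $F$-group, the base point trivializes the torsor, and $\kappa$ becomes $\kappa_G$ by (3).

As $X_*(C(G))\to\Lambda_G$ is injective, we may regard $\Hom_F(\DD,C(G))$ as a subgroup of $P(F,\Lambda_G)$. Let $A_0(F,\cG)$ be its preimage under $N$. For basic $b$ we have $\kappa(b)\in A_0(F,\cG)$, and the Newton homomorphism of $b$ is $N\kappa(b)$.

\section{Maximal tori in gerbs}\label{sec.types}

\subsection{Types}
Fix a Borel pair $(B,T)$ in $G$, with Weyl group $W$. Let $\cT_0\subset\cG$ be the stabilizer of the pair and $\cN$ the stabilizer of $T$. Then $\cT_0$ is bound by $T$, and it provides an identification $\cN/T=W\rtimes\Gamma$. A \emph{type} is a splitting $\rho:\Gamma\to W\rtimes\Gamma$. The preimage of $\rho(\Gamma)$ in $\cN$ is a toral gerb $\cT_\rho$, and we write $T_\rho$ for the resulting $F$-form of $T$. Types that are conjugate under $W$ give conjugate subgerbs.

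Let $G^*$ be the quasi-split $F$-group whose based root datum, with its Galois action, is the one defined by $\cT_0$. Let $T^*$ be a maximal $F$-torus in a Borel $F$-subgroup of $G^*$. A maximal $F$-torus $gT^*g^{-1}$ has the type $\sigma\mapsto w_\sigma\sigma$, where $w_\sigma\in W$ is the class of $g^{-1}\sigma(g)$. We need the theorem of Gille and Raghunathan \cite{Gi,Ra}, which holds over any field: \emph{every type arises in this way from a maximal torus of the quasi-split group $G^*$}.

\begin{lemma}\label{lem.types}\hfill
\begin{enumerate}
\item Every element of $B(F,\cG)$ comes from $B(F,\cT_\rho)$ for some $\rho$.
\item A basic element that comes from $B(F,\cT_0)$ comes from $B(F,\cT_\rho)$ for every $\rho$.
\item For every $\rho$ the map $B(F,\cT_\rho)\to A(F,\cG)$ is surjective, and its fibers are the orbits of $B(F,T_{\rho,\ssc})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A maximal $F$-torus of $J_\varphi$ is a maximal torus of $G$ that contains $\nu_\varphi(\DD)$ and is normalized by $\varphi(\cE)$. After conjugating $\varphi$ we may assume that it is $T$. Then $\varphi$ lands in $\cN$ and induces a splitting $\rho$ of $\cN/T$.

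(2) If $\varphi:\cE\to\cT_0$ is basic in $\cG$, then $(B,T)$ is a Borel pair over $F$ in $J_\varphi$. So $J_\varphi$ can serve as $G^*$. Given $\rho(\sigma)=w_\sigma\sigma$, there is $g\in G(\bar F)$ such that $g^{-1}\sigma(g)$ represents $w_\sigma$, for the Galois action of $J_\varphi$. For $e\in\cE$ above $\sigma$ we then have $g^{-1}\varphi(e)g=g^{-1}\sigma(g)\varphi(e)\in\cT_\rho$.

(3) This is a map of torsors over $A(F,T_\rho)\to A(F,\Lambda_G)$, and $A(F,\cdot)$ is right exact.
\end{proof}

\subsection{Approximation of types}

\begin{lemma}\label{lem.approx}
Let $F$ be global, and let $\rho^u$ be a type for $\cG_u$ for each $u$ in a finite set $S$. Then there is a type for $\cG$ whose restriction to $\Gamma_u$ is $W$-conjugate to $\rho^u$ for all $u\in S$.
\end{lemma}
\begin{proof}
Realize $\rho^u$ by a maximal $F_u$-torus of $G^*$. The variety of maximal tori of $G^*$ is smooth and rational \cite[XIV, 6.1]{SGA}, so it has weak approximation. The $G^*(F_u)$-orbits on its $F_u$-points are open, because the orbit maps are smooth. Hence some maximal $F$-torus is $G^*(F_u)$-conjugate to the given one for each $u\in S$. Take its type.
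\end{proof}

\section{$B(F,\cG)_{\bsc}$ in the local case}\label{sec.local}

\subsection{Fundamental types}
Let $F$ be local. Choose a maximal $F$-torus of $G^*$ that is elliptic if $F$ is nonarchimedean and fundamental if $F$ is archimedean. (For the existence of elliptic tori, due to Kneser and DeBacker, see the proof of \cite[Prop.~13.1]{K}.) We call its type $\rho$ \emph{fundamental}. For such a type the map
\begin{equation}\label{eq.Nonto}
N:A(F,T_{\rho,\ssc})\to\Hom_F(\DD,T_{\rho,\ssc})
\end{equation}
is surjective. Indeed, in the nonarchimedean case the target is $0$, and in the complex case $N$ is an isomorphism. In the real case the cokernel is $\hat H^0(\Gamma,X_*(T_{\rho,\ssc}))$, which vanishes by the proof of \cite[Prop.~13.4]{K}.

\subsection{Description of the basic elements}

\begin{proposition}\label{prop.local}
Let $F$ be local and let $\rho$ be a fundamental type.
\begin{enumerate}
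\item The map $\kappa$ sends $B(F,\cG)_{\bsc}$ onto $A_0(F,\cG)$.
\item If $F$ is nonarchimedean, then every element of $B(F,\cT_\rho)$ is basic in $\cG$, and $\kappa:B(F,\cG)_{\bsc}\to A(F,\cG)$ is bijective.
\item On $B(F,\cG)_{\bsc}$ the map $\kappa$ is injective if $F=\mathbb C$, and has finite fibers if $F=\mathbb R$.
\item $B(\mathbb R,\cG)_{\bsc}$ is the quotient, by the centralizer of $\rho(\Gamma)$ in $W$, of the set of elements of the torsor $B(\mathbb R,\cT_\rho)$ whose Newton homomorphism is central in $G$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $a\in A_0(F,\cG)$, and lift it to $c\in B(F,\cT_\rho)$. The central homomorphism $Na$ and the Newton homomorphism of $c$ have the same image in $P(F,\Lambda_G)$. So their difference lies in $\Hom_F(\DD,T_{\rho,\ssc})$. By \eqref{eq.Nonto} we can make it zero by translating $c$ by an element of $B(F,T_{\rho,\ssc})$. Then $c$ is basic in $\cG$ and still lifts $a$.

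(2) The image of an $F$-homomorphism $\DD\to T_\rho$ is a split torus, and hence is central. In particular basic elements exist. Twist by one of them and apply (K2) and Proposition \ref{prop.delta}(3).

(3) Basic elements with the same image under $\kappa$ have the same Newton point. They thus lie in one set $H^1(F,J_\varphi)$, which is trivial over $\mathbb C$ and finite over $\mathbb R$.

(4) If there is no basic element, both sets are empty. Otherwise the proof of (1) gives a morphism $\varphi:\cE\to\cT_\rho$ that is basic in $\cG$. A maximal torus is fundamental exactly when it has no real roots, so $T_\rho$ is fundamental in $J_\varphi$. Twist by $\varphi$ and apply (K3).
\end{proof}

\section{The total localization map}

\subsection{Notation}
From now on $F$ is global. Any two elements $b,b'\in B(F,\cG)$ have the same localization at almost all places. Indeed, for almost all finite $u$ both localizations are basic and $\delta(b,b')_u=0$, so Proposition \ref{prop.local}(2) applies. Let $B(\mathbb A,\cG)$ be the set of families $(b^u)\in\prod_uB(F_u,\cG)$ that agree at almost all places with the localizations of one, and hence every, global element. For an $F$-group this is the set $\bigoplus_uB(F_u,G)$ of families that are trivial almost everywhere.

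\subsection{Global elements with prescribed localizations}
The auxiliary elliptic place in the next proof is a device of Harder's that is also used in \cite[\S15.3]{K}. Here the global toral subgerb need not split, and we have no control over it outside a finite set of places. Lemma \ref{lem.types}(2) takes care of all those other places.

\begin{theorem}\label{thm.loc}
Let $a\in A(F,\cG)$ and $(b^u)\in B(\mathbb A,\cG)$ satisfy $\kappa(b^u)=a_u$ for all $u$. Put
\[
Y=\{b\in B(F,\cG):\kappa(b)=a\text{ and }b_u=b^u\text{ for all }u\}.
\]
If every $b^u$ is basic, then $Y$ has exactly one element. Otherwise infinitely many Newton points occur in $Y$.
\end{theorem}
\begin{proof}
We first construct an element of $Y$. Fix $c_0\in B(F,\cT_0)$. Choose a finite set $S$ of places, containing the infinite ones, such that for $u\notin S$ the element $b^u$ is basic and is the image of $c_{0,u}$. Let $u_0$ be any place outside $S$. By Lemmas \ref{lem.types}(1) and \ref{lem.approx} there is a type $\rho$ such that
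\begin{itemize}
\item $b^u$ comes from $B(F_u,\cT_\rho)$ for every $u\in S$, and
\item $\rho$ is fundamental at $u_0$.
\end{itemize}
By Lemma \ref{lem.types}(2), applied over $F_u$, the first condition holds for $u\notin S$ as well.

Lift $a$ to $c\in B(F,\cT_\rho)$. By Lemma \ref{lem.types}(3) there is, for each $u$, an element $d^u\in B(F_u,T_{\rho,\ssc})$ such that $d^u+c_u$ maps to $b^u$. Since $(b^u)$ lies in $B(\mathbb A,\cG)$, we can take $d^u=0$ for almost all $u$. By \eqref{eq.Aexact} there is $d\in B(F,T_{\rho,\ssc})$ with $d_u=d^u$ for all $u\ne u_0$. Let $b$ be the image of $d+c$ in $B(F,\cG)$. Then $\kappa(b)=a$, and $b_u=b^u$ for $u\ne u_0$. The elements $b_{u_0}$ and $b^{u_0}$ are both basic and both map to $a_{u_0}$, so they are equal by Proposition \ref{prop.local}(2). Thus $b\in Y$.

If every $b^u$ is basic, then $Y$ consists of basic elements by Lemma \ref{lem.basic}. Twisting by $b$ and applying (K4), we see that $Y=\{b\}$.

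Finally, suppose that only finitely many Newton points occur in $Y$. They all factor through one $\DD_{K/F}$. Repeat the construction with a place $u_0$ that splits completely in $K$. The image of the Newton homomorphism of $d+c$ is an $F$-subtorus of $T_\rho$ and a quotient of $\DD_{K/F}$. It is split by $K$, hence split over $F_{u_0}$. As $T_\rho$ is elliptic at $u_0$, it is central. So $b$ is basic, and therefore every $b^u$ is basic.
\end{proof}

\subsection{The basic elements}

\begin{proposition}\label{prop.cart}
The square
\[
\begin{CD}
B(F,\cG)_{\bsc} @>>> \prod_{u\mid\infty}B(F_u,\cG)_{\bsc}\\
@V{\kappa}VV @VVV\\
A(F,\cG) @>>> \prod_{u\mid\infty}A(F_u,\cG)
\end{CD}
\]
is cartesian. Its left arrow has image $A_0(F,\cG)$ and finite fibers, and it is injective if $F$ has no real place.
\end{proposition}
\begin{proof}
Let $(a,(b^u)_{u\mid\infty})$ lie in the fiber product. For finite $u$ let $b^u$ be the unique basic element with $\kappa(b^u)=a_u$. For any $b'\in B(F,\cG)$ and almost all $u$, the element $b'_u$ is basic and maps to $a_u$. Hence $(b^u)\in B(\mathbb A,\cG)$. The basic elements above $(a,(b^u)_{u\mid\infty})$ are exactly the elements of the set $Y$ in Theorem \ref{thm.loc}, and there is just one. If $a\in A_0(F,\cG)$, then $a_u\in A_0(F_u,\cG)$ for all $u$. The remaining assertions now follow from Proposition \ref{prop.local}.
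\end{proof}

\subsection{The image of the localization map for groups}

\begin{corollary}\label{cor.exact}\hfill
\begin{enumerate}
\item For a connected reductive $F$-group $G$ the sequence \eqref{eq.exact} is exact. A nonempty fiber of its first map is finite if and only if it lies over a family of basic elements.
\item Let $G$ be a linear algebraic $F$-group whose unipotent radical is defined and split over $F$, and let $S$ be a finite set of places. An element of $\prod_{u\in S}B(F_u,G)$ comes from $B(F,G)$ if and only if its image in $\prod_{u\in S}H^1(F_u,G/G^0)$ comes from $H^1(F,G/G^0)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The local maps $\kappa$ are surjective by Lemma \ref{lem.types}(3). The first map in \eqref{eq.Aexact} has finite kernel, since that kernel is a quotient of $H_1(\Gal(K/F),\Lambda)$. So (1) follows from \eqref{eq.Aexact} and Theorem \ref{thm.loc}.

In (2) the condition is clearly necessary. For the converse we may assume that $G^0$ is reductive, by Proposition \ref{prop.unip}. A global class with the required localizations is represented by a splitting of $(G/G^0)(\bar F)\rtimes\Gamma$. Its preimage $\cG$ in $G(\bar F)\rtimes\Gamma$ is a connected reductive gerb, and the given local elements come from elements $b^u\in B(F_u,\cG)$. By \eqref{eq.Aexact} there is $a\in A(F,\cG)$ with $a_u=\kappa(b^u)$ for $u\in S$. For $u\notin S$ choose $b^u$ above $a_u$, taking it basic if $u$ is finite. Now apply Theorem \ref{thm.loc}.
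\end{proof}

\section{$B(F,G)$ in the global case}

\subsection{Notation}
Let $G$ be a linear algebraic $F$-group whose unipotent radical is defined and split over $F$. This is no restriction when $F$ is a number field. By Proposition \ref{prop.unip}, dividing by the unipotent radical does not change $B(F,G)$. So we assume that $G^0$ is reductive, and we put $\cG=G(\bar F)\rtimes\Gamma$.

A \emph{Levi subgerb} of $\cG$ is a subgerb $\cM$ whose band $M$ is the centralizer in $G^0_{\bar F}$ of a torus. It is connected and reductive. Let $W(\cM)$ be the quotient by $M(\bar F)$ of the normalizer of $\cM$ in $G(\bar F)$. This is a finite group, and it acts by functoriality on all the sets attached to $\cM$. Put
\[
A(F,\cM)^+=\{a\in A_0(F,\cM):Z_{G^0}(Na)=M\}.
\]
The condition says that no root of $G^0$ outside $M$ is trivial on the image of $Na:\DD\to C(M)$.

\subsection{Main result}

\begin{theorem}\label{thm.main}
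There is a canonical bijection \eqref{eq.main}, in which $\cM$ runs through representatives for the $G(\bar F)$-conjugacy classes of Levi subgerbs of $\cG$. The element corresponding to $(a,(b^u)_{u\mid\infty})$ has Newton point $Na$. For each $\cM$ the fiber product in \eqref{eq.main} maps onto $A(F,\cM)^+$ with finite fibers, and it does so bijectively if $F$ has no real place.
\end{theorem}
\begin{proof}
Call a morphism $\varphi:\cE\to\cM$ \emph{regular} if $Z_{G^0}(\nu_\varphi)=M$. A regular morphism is basic in $\cM$. A basic one is regular exactly when its image under $\kappa$ lies in $A(F,\cM)^+$. By Proposition \ref{prop.cart}, the set $B(F,\cM)^+$ of regular classes is therefore the fiber product in \eqref{eq.main}, and it has the stated relation to $A(F,\cM)^+$.

Now let $\varphi:\cE\to\cG$ be any morphism. The group $M_\varphi=Z_{G^0}(\nu_\varphi)$ contains the torus $\nu_\varphi(\DD)$ and is normalized by $\varphi(\cE)$. So $\cM_\varphi=M_\varphi(\bar F)\varphi(\cE)$ is a Levi subgerb, and $\varphi:\cE\to\cM_\varphi$ is regular. No other Levi subgerb has this property, since a subgerb containing $\varphi(\cE)$ is generated by $\varphi(\cE)$ and its band. Morphisms $\cE\to\cG$ thus correspond bijectively, and $G(\bar F)$-equivariantly, to pairs consisting of a Levi subgerb and a regular morphism to it. Passing to orbits gives
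\[
B(F,G)=\coprod_{\cM}W(\cM)\backslash B(F,\cM)^+ .\qedhere
\]
\end{proof}

\subsection{The terms of the decomposition}
Choose a maximal $F$-torus $T$ of $G$, and put $W=N_G(T)(\bar F)/T(\bar F)$ and $\cN=N_G(T)(\bar F)\rtimes\Gamma$. Every Levi subgerb has a conjugate with $M\supset T$. For such a subgerb, the conjugacy of maximal tori in $M$ gives $\cM=M(\bar F)(\cM\cap\cN)$. So $\cM$ is determined by
\[
\Delta=(\cM\cap\cN)/T(\bar F)\subset W\rtimes\Gamma .
\]
This subgroup is open, maps onto $\Gamma$, and meets $W$ in the Weyl group $W_M$ of $M$.

Conversely, a subgroup $\Delta$ with these properties preserves the set of roots whose reflections lie in $W_M$. Its preimage in $\cN$ therefore normalizes $M$, and together with $M(\bar F)$ it generates a Levi subgerb. Using the conjugacy of maximal tori once more, we see that conjugacy classes of Levi subgerbs correspond to $W$-conjugacy classes of subgroups $\Delta$, and that $W(\cM)=N_W(\Delta)/W_M$. The Galois action on $\Lambda_M$ is that of $\Delta/W_M=\Gamma$.

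To write down the torsor, choose a splitting $\rho:\Gamma\to\Delta$, for instance the one given by the stabilizer of a Weyl chamber for $M$. Let $\tau_\rho\in H^2(F,T_\rho)$ be the class of the pullback of $\cN$ along $\rho$. By Lemma \ref{lem.toral} we can choose $\nu_\rho\in\Hom_F(\DD,T_\rho)$ with $\nu_\rho(\alpha)=\tau_\rho$, and then a morphism to this pullback with Newton homomorphism $\nu_\rho$. Taking its class as origin, we obtain
\begin{equation}\label{eq.origin}
A(F,\cM)\simeq A(F,\Lambda_M),\qquad\text{with $N$ given by }\lambda\mapsto N\lambda+(\nu_\rho)_M .
\end{equation}
Here and below $\mu_M$ denotes the image of $\mu\in X_*(T)\otimes X^*(\DD)$ in $\Lambda_M\otimes X^*(\DD)$.

\section{Connected reductive groups}

\subsection{Goal of this section}
Let $G$ be a connected reductive $F$-group. We compute an origin as in \eqref{eq.origin} from the root datum and the inner class, and draw some consequences. We use the notation of section \ref{sec.types} for $\cG=G(\bar F)\rtimes\Gamma$, so $(B,T)$ is a Borel pair over $\bar F$. A type $\rho$ also gives toral subgerbs $\cT_{\rho,\ssc}$ and $\cT_{\rho,\ad}$ of the gerbs attached to $G_{\ssc}$ and $G_{\ad}$.

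\subsection{An explicit origin}
Extend $(B,T)$ to a pinning. Its stabilizer in $G_{\ad}(\bar F)\rtimes\Gamma$ is the image of a splitting, and it lies in $\cT_{0,\ad}$. The class $q\in H^1(F,G_{\ad})$ of this splitting twists $G$ into its quasi-split inner form. For each type $\rho$ choose $\beta_\rho\in A(F,T_{\rho,\ad})$ above $\kappa_{G_{\ad}}(q)$. When $G$ is quasi-split we can take $\beta_\rho=0$. Since $N\kappa_{G_{\ad}}(q)=0$, the element $N\beta_\rho$ lies in $\Hom_F(\DD,T_{\rho,\ssc})$, which we also regard as a subgroup of $\Hom_F(\DD,T_\rho)$.

\begin{lemma}\label{lem.origin}
There is an element of $B(F,\cT_\rho)$ with Newton homomorphism $-N\beta_\rho$ and with image $0$ in $A(F,G)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem.types}(2) the class $q$ comes from some $c\in B(F,\cT_{\rho,\ad})$, whose Newton homomorphism is necessarily trivial. Then $c-\beta_\rho$ maps to $0$ in $A(F,G_{\ad})$. So does the image of any $c'\in B(F,\cT_{\rho,\ssc})$, because $A(F,G_{\ssc})=0$. By Lemma \ref{lem.types}(3) we can translate $c'$ so that it maps to $c-\beta_\rho$. Its image in $B(F,\cT_\rho)$ then has both properties.
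\end{proof}

\subsection{The image and fibers of $(\nu,\kappa_G)$}
The target of the Newton map is the set of $\Gamma$-stable $W$-orbits in $X_*(T)\otimes X^*(\DD)$. Let $\nu$ lie in such an orbit, and let $B(F,G)_\nu$ be the fiber over that orbit. The stabilizer of $\nu$ in $\cG$ is a Levi subgerb $\cM$, bound by $M=Z_G(\nu)$. Choose a type $\rho$ such that $\rho(\Gamma)$ fixes $\nu$, or equivalently $\cT_\rho\subset\cM$. One exists by Lemma \ref{lem.subtorus}, and $\Gamma$ acts on $\Lambda_M$ through it.

\begin{proposition}\label{prop.explicit}
There is a surjection
\[
B(F,G)_\nu\to\{\lambda\in A(F,\Lambda_M):N\lambda=(\nu+N\beta_\rho)_M\}
\]
whose composition with $A(F,\Lambda_M)\to A(F,G)$ is $\kappa_G$. It has finite fibers, and it is bijective if $F$ has no real place.
\end{proposition}
\begin{proof}
A morphism with Newton homomorphism $\nu$ lands in $\cM$, and two such morphisms can be conjugate only under $M(\bar F)$. So $B(F,G)_\nu$ is the set of $b\in B(F,\cM)_{\bsc}$ with $N\kappa(b)=\nu_M$. Apply Proposition \ref{prop.cart}, and use the element of Lemma \ref{lem.origin} as origin in $A(F,\cM)$.
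\end{proof}

The kernel of $\Lambda_M\to\Lambda_G$ is the quotient of the coroot lattice of $G$ by that of $M$, and so it is torsion-free. Let $S_\nu$ be the $F$-torus with this cocharacter group. Suppose that $a\in A(F,G)$ satisfies $Na=\nu_G$, and choose $\lambda\in A(F,\Lambda_M)$ above $a$. Then $\mu=(\nu+N\beta_\rho)_M-N\lambda$ lies in $\Hom_F(\DD,S_\nu)$, and we put
\[
o(\nu,a)=\mu(\alpha)\in H^2(F,S_\nu).
\]

\begin{corollary}\label{cor.image}
There is an element of $B(F,G)$ with invariants $(\nu,a)$ if and only if $Na=\nu_G$ and $o(\nu,a)=0$. In that case the set of such elements maps, with finite fibers, onto a torsor under the image of $H^1(F,S_\nu)$ in $A(F,\Lambda_M)$. This map is bijective if $F$ has no real place.
\end{corollary}
\begin{proof}
The condition $Na=\nu_G$ is necessary by (K1). The lifts of $a$ are the translates of $\lambda$ by the images of elements $s\in A(F,S_\nu)$. Such a translate solves the equation in Proposition \ref{prop.explicit} if and only if $Ns=\mu$. By Lemma \ref{lem.toral}(2) this is solvable exactly when $\mu(\alpha)=0$, and the solutions form a torsor under $H^1(F,S_\nu)$.
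\end{proof}

\subsection{Two examples}

\begin{example}\label{ex.SL2}
Let $G=\SL_2$, let $E/F$ be a separable quadratic field extension, and let $T'\subset G$ be the torus of elements of norm $1$ in $E$. Take a place of $F$ that splits in $E$ as $v,\bar v$, and a generator $\chi$ of $X_*(T')$. The element $b\in B(F,T')$ given by $\chi\otimes(v-\bar v)$ has the nonzero Newton homomorphism $2\chi\otimes(v-\bar v)$, whose centralizer in $G$ is $T'$. So the Newton fiber through $b$ in $B(F,G)$ is
\[
H^1(F,T')=F^\times/N_{E/F}E^\times ,
\]
which is infinite. Yet $A(F,G)=0$.

The members of this fiber become equal in $B(F,\GL_2)$, by Hilbert's Theorem 90 for $E$. An element of $\GL_2(\bar F)$ carrying one $\SL_2$-valued cocycle to another has its determinant in $F^\times$. Hence the fiber is a single orbit for the conjugation action of $\GL_2(F)$. This action is trivial on the based root datum, so no natural invariant with values in a set built from that datum can separate the points of $B(F,G)$. The torsors in \eqref{eq.main} therefore cannot in general be given natural origins.

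Since this conflicts with \cite[Theorem 1.3(1)]{HK}, we also check it directly in the setting of that paper. Let $F$ be a function field with constant field $\mathbb F_q$, and let $\sigma$ be the Frobenius of $\breve F=F\otimes_{\mathbb F_q}\bar{\mathbb F}_q$. Take $\gamma\in T'(F)$ of infinite order. The elements $g\gamma g^{-1}$, for $g\in\GL_2(F)$, all have the same two invariants. Suppose that $g'\gamma g'^{-1}=hg\gamma g^{-1}\sigma(h)^{-1}$ with $h\in\SL_2(\breve F)$. Then $y=g'^{-1}hg$ satisfies $y\gamma\sigma(y)^{-1}=\gamma$. If $\sigma^n(y)=y$, it follows that $y$ commutes with $\gamma^n$. As $\gamma^n$ generates $E$, we get $y\in(E\otimes_F\breve F)^\times$. So $y$ commutes with $\gamma$, whence $\sigma(y)=y$ and $y\in E^\times$. Thus $\det(g)/\det(g')$ is a norm from $E$, and we have found infinitely many $\sigma$-conjugacy classes.
\end{example}

\begin{example}
The obstruction $o(\nu,a)$ is not detected by the sets $B(F_u,G)$. Let $G=\GL_2$, and let $u_1,\dots,u_4$ be distinct finite places. Put $x=\frac12(u_1-u_2)$, which lies in $X^*(\DD)^\Gamma$ by \cite[\S10.6]{K}, and take $\nu=(x,\,x+u_3-u_4)$. The nonzero local slopes are $\pm(\frac12,\frac12)$ and $\pm(0,1)$, all of which occur. But $M$ is the split diagonal torus and $x\notin X(F)$, so $B(F,G)_\nu$ is empty.
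\end{example}

\subsection{Elements that come from maximal tori}
For function fields the ``if'' part of the next result is \cite[Theorem 1.3(2)]{HK}.

\begin{proposition}\label{prop.tori}
Every element of $B(F,G)$ comes from a maximal $F$-torus of $G$ if and only if $G$ is quasi-split.
\end{proposition}
\begin{proof}
If $G$ is quasi-split, take $(B,T)$ over $F$ and apply Lemma \ref{lem.types}(2) to the base point. It shows that every $\cT_\rho$ has a conjugate containing $1\rtimes\Gamma$. That conjugate is $T'(\bar F)\rtimes\Gamma$ for a maximal $F$-torus $T'$. Now use Lemma \ref{lem.types}(1).

For the converse let $\chi$ be the sum of the positive coroots, a regular cocharacter fixed by $\cT_0$. Take $c\in B(F,\cT_0)$ and distinct places $u_1,u_2$ such that $c_{u_1}$ has trivial Newton homomorphism. Translate $c$ by the image under $\chi$ of $u_1-u_2\in B(F,\mathbb G_m)$, and let $\varphi$ represent the result. Localizing at $u_1$, we see that $\chi$ is a cocharacter of $\nu_\varphi(\DD)$. Suppose that a conjugate $\varphi'$ of $\varphi$ lands in $T'(\bar F)\rtimes\Gamma$ for an $F$-torus $T'\subset G$. The corresponding conjugate of $\chi$ is a cocharacter of $T'$ fixed by $\varphi'(\cE)$, and so it is defined over $F$. Being regular, it determines a Borel $F$-subgroup of $G$.
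\end{proof}

\section{Arbitrary linear algebraic groups over function fields}

\subsection{Motivation}
Let $F$ be a global field of characteristic $p$. The group $U=R_{F^{1/p}/F}(\mathbb G_m)/\mathbb G_m$ is connected and unipotent, and $B(F,U)=H^1(F,U)=\Br(F)[p]$ is infinite. So the reduction to reductive $G^0$ in Theorem \ref{thm.main} does need a hypothesis on the unipotent radical. The nonempty fibers of the Newton map are nevertheless always sets $H^1(F,J_\varphi)$, and we can decide in every case which fibers are nonempty.

\subsection{The image of the Newton map}
Let $G$ be any linear algebraic $F$-group, and let $\nu\in\Hom_{\bar F}(\DD,G)$ have $\Gamma$-stable conjugacy class. Its stabilizer $\cG_\nu$ in $G(\bar F)\rtimes\Gamma$ is a gerb bound by $Z_G(\nu)$. Put $M=Z_G(\nu)^0$. The subgerbs of $\cG_\nu$ bound by $M$ correspond to the splittings of $\cG_\nu/M$. If $G$ is connected, the only one is $\cG_\nu$.

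\begin{proposition}\label{prop.charp}
The class of $\nu$ is a Newton point if and only if there is a subgerb $\cM\subset\cG_\nu$ bound by $M$ such that the class of $\cM/M_{\der}$ in $H^2(F,M/M_{\der})$ is $\nu(\alpha)$.
\end{proposition}
\begin{proof}
If $\nu=\nu_\varphi$, then $\cM=M(\bar F)\varphi(\cE)$ has this property. Conversely, suppose that $\cM$ is given. The torus $S=\nu(\DD)$ is central in $M$. Let $\cS$ be the toral gerb obtained by pushing out $\cE_K$ along $\nu$, for large $K$. Since $\cM$ fixes $\nu$, the diagonal copy of $S$ is normal in $\cM\times_\Gamma\cS$. The quotient $\cM'$ is a gerb bound by $M$, through $(m,s)\mapsto ms^{-1}$.

The class of $\cM'/M_{\der}$ is that of $\cM/M_{\der}$ minus $\nu(\alpha)$, so this gerb has a splitting. The preimage of the splitting is a gerb bound by $M_{\der}$, which splits by Lemma \ref{lem.derived}. Thus $\cM'$ has a splitting. Its preimage in $\cM\times_\Gamma\cS$ is the graph of a morphism $\cS\to\cM$ extending the inclusion of $S$. The composition $\cE\to\cS\to\cM$ has Newton homomorphism $\nu$.
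\end{proof}

\appendix
\section{Gerbs bound by derived groups}

\subsection{Goal of this appendix}
We prove the lemma used in Proposition \ref{prop.charp}; nothing else in the paper depends on it. For semisimple bands it is due to Douai \cite{Dou}. Pseudo-reductive bands over function fields are studied by \DJ onlagi\'c \cite{Don}, and no novelty is claimed for the lemma.

\subsection{Review of pseudo-reductive groups}
Let $k$ be a field of characteristic $p$ with $[k:k^p]=p$, and let $P$ be a perfect pseudo-reductive $k$-group. We use the following part of the classification of Conrad, Gabber and Prasad (see \cite[Theorem 10.2.1]{CGP} and the account in \cite[\S2.3]{Con}).
\begin{itemize}
\item There is a surjection $j:\tilde P=\prod_iR_{k_i/k}(P_i)\to P$ with central kernel. Here $\tilde P$ is perfect, $k_i/k$ is finite, and $P_i$ is either absolutely simple and simply connected, or basic exotic, or basic non-reduced.
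\item In each case $P_i(k_i)=H_i(l_i)$ for a simply connected semisimple group $H_i$ over $l_i$. The field $l_i$ is $k_i$ in the first two cases and $k_i^{1/2}$ in the third.
\item These data are functorial for isomorphisms, and their formation commutes with separable extension of $k$.
\end{itemize}

\subsection{The splitting lemma}

\begin{lemma}\label{lem.derived}
Let $F$ be a global function field, and let $P$ be the derived group of a connected linear algebraic $\bar F$-group. Then every gerb $\cP$ bound by $P$ has a splitting.
\end{lemma}
\begin{proof}
First let $P$ be semisimple. As there are no infinite places, Proposition \ref{prop.cart} provides a basic morphism $\cE\to\cP$. Its Newton homomorphism is trivial, so it induces a splitting.

In general the reductive quotient of $P$ over an algebraic closure is semisimple. Hence the quotient of $P$ by the last term of its derived series is unipotent. By Lemma \ref{lem.unipsplit} we may pass to a subgerb and assume that $P$ is perfect. By the same lemma it is enough to split the quotient of $\cP$ by the largest smooth connected normal unipotent $\bar F$-subgroup of $P$. So we may assume that $P$ is also pseudo-reductive.

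Apply the facts above with $k=\bar F$. Each $l_i$ equals $k^{1/p^{n}}$ for some $n$. A power of Frobenius identifies it with $k$, compatibly with $\Gamma$. Thus $\tilde P(k)=H(k)$ for a semisimple $k$-group $H$. By the third fact, $\cP$ acts on $H$ by semilinear automorphisms, and a $K$-form of $P$ gives a $K$-form of $H$ for large $K$.

Let $Z=\ker j$. Being central in a perfect group, it contains no nontrivial torus, and so it is killed by a positive integer. Its prime-to-$p$ part is \'etale and has trivial $H^1$ over $k$. The connecting homomorphism $P(k)\to H^1_{\mathrm{fppf}}(k,Z)$ therefore shows that $Q=P(k)/j(\tilde P(k))$ is an abelian group killed by a power of $p$. Now $\cP/j(\tilde P(k))$ is an extension of $\Gamma$ by the discrete module $Q$. It splits because $\Gamma$ has $p$-cohomological dimension at most $1$.

The preimage of a splitting is an open subgroup of $\cP$, and it is an extension of $\Gamma$ by $H(k)/Z(k)$. The group $Z(k)$ is central in $H(k)$, hence is a finite \'etale central subgroup of $H$. So this extension is a gerb bound by the semisimple group $H/Z(k)$, and it splits by the first paragraph.
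\end{proof}

\end{document}
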